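\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\newtheorem{result}{Result}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{{\bf Shear, mass loss and the arrow of time in radiating collapse}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
The gravitational arrow of time is known to oppose the thermodynamic arrow in certain separable, shear-free models of a radiating star. We prove a general form of this reversal for spherical fluids with isotropic pressure and heat flow. Suppose that a layer, initially less dense than the mean of its interior, is crushed to zero radius while the enclosed mass stays away from zero. Then neither the Weyl to Ricci ratio $P$ nor the Weyl to Kretschmann ratio $P_1$ can be non-decreasing throughout the layer, unless the shear is a finite fraction of the contraction rate. The proof uses no separability, equation of state or junction condition, and works in every dimension $N\geq4$. We also construct two families of exact radiating stars with a regular centre and a Vaidya exterior, in which $P$ and $P_1$ increase strictly on every non-central shell up to the singularity. The first is shear-free and radiates away all its mass. The second has shear and forms a black hole. Thus neither the hypothesis on the mass nor that on the shear can be dropped.

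\bigskip

KEYWORDS: Gravitational entropy, Radiating stars, Shear, Arrow of time.

\section{Introduction}
Penrose suggested that the free gravitational field carries an entropy of its own, which is small when the Weyl curvature is small and grows as matter clumps \cite{Penrose}. A measure of this gravitational entropy defines a gravitational arrow of time. A radiating star offers a local test of the idea, because its outgoing radiation supplies an independent, thermodynamic arrow. The test is usually made with the epoch functions
\begin{equation}\label{PP}
P=\frac{C_{abcd}C^{abcd}}{R_{ab}R^{ab}},\qquad
P_1=\frac{C_{abcd}C^{abcd}}{R_{abcd}R^{abcd}} .
\end{equation}
The first was used by Bonnor \cite{Bonnor1,Bonnor3}, and the second comes from Rudjord et al.\ \cite{Rudjord}. A third measure, built from the Bel--Robinson tensor, is due to Clifton, Ellis and Tavakol (CET) \cite{CET}.

Bonnor found that $P$ behaves as Penrose expected in inhomogeneous dust \cite{Bonnor1}, but that it decreases \cite{Bonnor3} in the separable shear-free star of de Oliveira et al.\ \cite{OSK}. Chakraborty, Maharaj, Guha and Goswami \cite{CMGG} showed that $P_1$ falls from a positive value to zero in the same star, and asked whether the absence of shear is responsible. They later treated higher dimensions and charge, again for separable shear-free metrics \cite{CMGG2}. Sussman et al.\ \cite{SNPH} showed that the CET entropy also decreases in Bonnor's model. They found that $P$ can grow in expanding cosmologies of the same class, and attributed Bonnor's result to the matching with the Vaidya metric.

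The role of shear has been approached from several directions. Gon\c{c}alves \cite{Gon} argued from orders of magnitude that the Weyl curvature does not dominate in shear-free collapse. Herrera et al.\ \cite{Herrera} related the Weyl tensor to inhomogeneity, anisotropy and dissipation. Chakraborty et al.\ \cite{CGMA} connected the balance of Ricci and Weyl curvature in viscous collapse with cosmic censorship, and raised the possibility of aligned arrows. For perfect fluids, the sign of the CET entropy production was recently tied to that of the radial shear \cite{CGM}.

In this study we drop the separable ansatz and allow shear. An estimate derived from the Hamiltonian constraint shows that the shear controls the ratio of Weyl curvature to density when a non-zero mass is crushed (Result 1). The reversal then follows for a general class of collapses, which contains the uncharged models of \cite{Bonnor3,CMGG,CMGG2} (Results 2 and 3). Finally we construct radiating stars with aligned arrows, one family without shear and one with it (Results 4 and 5).

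\section{The model}
In comoving coordinates the interior of a spherical star is
\begin{equation}\label{int}
ds_-^2=-A^2dt^2+B^2dr^2+R^2d\Omega^2 ,
\end{equation}
where $A$, $B$ and $R$ depend on $t$ and $r$. The field equations are $G_{ab}=8\pi T_{ab}$ with
\begin{equation}\label{T}
T_{ab}=(\mu+p)v_av_b+pg_{ab}+q(e_av_b+e_bv_a).
\end{equation}
Here $v^a$ is the four velocity, $e^a$ the outward unit vector and $q$ the proper heat flux. Throughout we assume
\begin{equation}\label{nec}
\mu>0,\qquad \mu+p\geq2|q| ,
\end{equation}
the second inequality being the null energy condition in the radial directions.

With dots and primes for $\partial_t$ and $\partial_r$, we put
\begin{equation}\label{defs}
U=\frac{\dot R}{A},\qquad \Gamma=\frac{R'}{B},\qquad
m=\frac R2\,(1+U^2-\Gamma^2),\qquad \frac{\dot B}{B}=\lambda\frac{\dot R}{R}.
\end{equation}
Thus $m$ is the Misner--Sharp mass and $\lambda$ is the ratio of the radial to the tangential contraction rate. The motion is shear-free when $\lambda=1$. We need two standard relations \cite{MS,DiPrisco}. These are the Hamiltonian constraint
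\begin{equation}\label{ham}
8\pi\mu R^2=(1+2\lambda)U^2+1-\Gamma^2-\frac{2R\Gamma'}{B},
\end{equation}
and the expression for the Weyl square
\begin{equation}\label{weyl}
W\equiv C_{abcd}C^{abcd}=48\,\E^2,\qquad \E=\frac{m}{R^3}-\frac{4\pi}{3}\mu .
\end{equation}
It is convenient to use the density contrast
\begin{equation}
\psi=\frac{3\E}{4\pi\mu}=\frac{3m}{4\pi\mu R^3}-1 ,
\end{equation}
so that $W=\frac43(8\pi\mu)^2\psi^2$. The condition $\E>0$ says that a shell is less dense than the mean of its interior. It holds off the centre of any static star whose density decreases outwards.

From \eqref{T} we obtain
\begin{align}
R_{ab}R^{ab}&=64\pi^2\left(\mu^2+3p^2-2q^2\right),\label{ric}\\
R_{abcd}R^{abcd}-W&=64\pi^2\left(\tfrac53\mu^2+2\mu p+3p^2-4q^2\right).\label{kre}
\end{align}
By \eqref{nec}, the first bracket is at least $\frac12(\mu-p)^2+2p^2\geq\frac25\mu^2$, and the second is at least $\frac23\mu^2+2p^2$. Hence both epoch functions are defined, and
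\begin{equation}\label{Pbound}
0\leq P\leq\tfrac{10}{3}\psi^2,\qquad 0\leq P_1\leq2\psi^2 .
\end{equation}
The CET entropy production has the sign of the proper time derivative of $|\E|V$, where $V\propto BR^2$ is the comoving volume element \cite{CET,SNPH}.

\section{Matching conditions and consequences}
The exterior is the outgoing Vaidya metric
\begin{equation}
ds_+^2=-\left(1-\frac{2M(u)}{R}\right)du^2-2\,du\,dR+R^2d\Omega^2 .
\end{equation}
Let $\Sigma$ be a comoving surface with proper time $\tau$, on which $U+\Gamma>0$. With or without shear, the interior can be matched to this exterior across $\Sigma$ precisely when \cite{Santos,DiPrisco}
\begin{equation}\label{jn}
p_\Sigma=q_\Sigma .
\end{equation}
On $\Sigma$ we then have
\begin{equation}
M=m,\qquad \frac{du}{d\tau}=\frac1{U+\Gamma},\qquad \frac{dM}{d\tau}=-4\pi R^2q\,(U+\Gamma).
\end{equation}
For $q_\Sigma>0$ the star loses mass, and the thermodynamic arrow points towards increasing $t$. We call the arrow of $P$, of $P_1$ or of CET \emph{aligned} on a set of shells if $P$, $P_1$ or $|\E|V$, respectively, is non-decreasing along each of them.

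The star of \cite{Bonnor3,CMGG} has $A=A_0(r)$, $B=B_0(r)f(t)$ and $R=rB$, where $A_0,B_0$ describe a static perfect fluid. For it, \eqref{jn} integrates to $\dot f=2a-2a/(b\sqrt f)$ with positive constants $a$ and $b$. As $f\to0$ one finds $\mu\sim f^{-3}$ and $p,q=O(f^{-5/2})$, so that \eqref{nec} holds at late times, while
\begin{equation}
m\to\frac{2a^2r^3B_0^3}{b^2A_0^2}>0 .
\end{equation}
We keep only three features of this collapse, and weaken the last. They concern a layer of shells $J=[r_1,r_2]$ with $0<r_1<r_2$, during a time interval $t_0\leq t<t_s\leq\infty$.
\begin{enumerate}
\item[(H1)] \emph{The layer is crushed.} The functions $A,B,R$ are smooth and positive on $[t_0,t_s)\times J$, and $R_{\min}(t)=\min_JR\to0$ as $t\to t_s$.
\item[(H2)] \emph{Mass is retained.} We have $\max\{m,\,4\pi\mu R^3\}\geq m_*$ for a constant $m_*>0$.
\item[(H3)] \emph{The shear is moderate.} Either $\lambda\equiv1$, or $\dot R<0$ and $\eta\leq\lambda\leq1+\delta$ for constants $0<\eta\leq1$ and $0\leq\delta<\frac12$. In the shear-free case we set $\eta=1$, $\delta=0$.
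\end{enumerate}
In (H1) the shells need not reach zero radius together. Without shear, (H2) is automatic for matter with a conserved rest mass density $\rho_b$ obeying $0<\rho_b\leq\mu$, because $\rho_bR^3$ is then constant along each shell.

Hypothesis (H3) gives $\partial_t\ln(B/R^{1+\delta})=(\lambda-1-\delta)\dot R/R\geq0$. Therefore
\begin{equation}\label{thick}
B\geq\beta R^{1+\delta}\quad\mbox{on }[t_0,t_s)\times J,
\end{equation}
where $\beta>0$ is the minimum of $B/R^{1+\delta}$ over $J$ at $t_0$.

\section{Analysis}

\paragraph{An estimate on each time slice.}
Eliminating $U^2$ between \eqref{defs} and \eqref{ham} gives the Riccati equation
\begin{equation}\label{ricc}
\frac{R}{B}\Gamma'=\lambda(\Gamma^2-1)+\frac{\M}{R^n},\qquad
\M=(1+2\lambda)m-4\pi\mu R^3 ,
\end{equation}
with $n=1$. We allow any $n\geq1$, for later use in higher dimensions. For a shear-free perfect fluid, \eqref{ricc} is equivalent to the equation of Kustaanheimo and Qvist \cite{KQ}. We shall show that if $|\M|$ is too large, its solution blows up before it has crossed the layer. This is an argument of the type introduced for elliptic equations by Keller and Osserman \cite{KO}.

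Fix $t$ and a shell $r_c$ of radius $R_c$. Consider a segment of $J$, of coordinate length $h$, which starts at $r_c$ and runs either inwards or outwards. On it let $y=\int(B/R)|dr|$ be measured from $r_c$, and let $G=d\ln R/dy=\pm\Gamma$. For either direction, \eqref{ricc} and \eqref{thick} give
\begin{equation}\label{G}
\frac{dG}{dy}=\lambda(G^2-1)+\frac{\M}{R^n},\qquad
h\leq\frac1\beta\int R^{-\delta}dy .
\end{equation}
Suppose that $\M G\geq0$ at $r_c$, and that on the whole segment
\begin{equation}\label{k}
|\M|\geq\tfrac12(n+3)\,kR_c^n\qquad\mbox{with}\quad k>k_0\equiv\frac{3}{2\eta}.
\end{equation}
Then $\M$ has a fixed sign. Recall also that $\eta\leq\lambda\leq\frac32$.

First let $\M>0$. At $y=0$ either $G>0$, or $G=0$ and $dG/dy>0$. So $G>0$ for small $y>0$. While this lasts, $z=R/R_c$ increases and can serve as the variable, and \eqref{G} yields
\[
z\frac{dG^2}{dz}\geq2\eta G^2-3+(n+3)kz^{-n}.
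\]
Multiplying by $z^{-2\eta-1}$ and integrating from $z=1$, we get
\[
z^{-2\eta}G^2\geq\frac{(n+3)k}{n+2\eta}\left(1-z^{-n-2\eta}\right)-k_0\left(1-z^{-2\eta}\right)
\geq(k-k_0)\left(1-z^{-2\eta}\right).
\]
Hence $G$ cannot return to zero, and this inequality holds on the whole segment. Since $R\geq R_c$ and $dy=dz/(zG)$, it follows that
\begin{equation}\label{hp}
\beta hR_c^\delta\leq\frac1{\sqrt{k-k_0}}\int_1^\infty\frac{dz}{z\sqrt{z^{2\eta}-1}}
=\frac{\pi}{2\eta\sqrt{k-k_0}} .
\end{equation}

Next let $\M<0$. In the same way $G<0$ for small $y>0$, and we use the increasing variable $z=R_c/R$. Now \eqref{G} yields
\[
z\frac{dG^2}{dz}\geq-3G^2+(n+3)kz^{n}.
\]
Multiplying by $z^2$ and integrating gives $G^2\geq k(z^n-z^{-3})\geq k(z-1)$. Again $G$ cannot return to zero, and
\begin{equation}\label{hm}
\beta hR_c^\delta\leq\frac1{\sqrt k}\int_1^\infty\frac{z^{\delta-1}\,dz}{\sqrt{z-1}} .
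\end{equation}
This integral converges because $\delta<\frac12$. Let $I$ be the larger of its value and $\pi/(2\eta)$.

In both cases $k\leq k_0+I^2/(\beta hR_c^\delta)^2$. Consequently every segment that starts with $\M G\geq0$ contains a shell on which
\begin{equation}\label{eps}
|\M|\leq\varepsilon_h(R_c)\equiv\frac{n+3}{2}\left(k_0R_c^n+\frac{I^2}{\beta^2h^2}R_c^{\,n-2\delta}\right).
\end{equation}
We apply this in two ways. If $[r_c-h,r_c+h]\subset J$, one of the two directions has $\M G\geq0$ at $r_c$. If instead $\M>0$ on $J$, we start at a minimum of $R$ and move towards the farther end of $J$, so that $G\geq0$ initially. This gives
\begin{equation}\label{key}
\min_J|\M|\leq\varepsilon_h\big(R(t,r_c)\big),\qquad
\min_J\M\leq\varepsilon_{(r_2-r_1)/2}\big(R_{\min}(t)\big),
\end{equation}
the second bound being trivial when $\M\leq0$ somewhere. Neither \eqref{nec} nor (H2) has been used so far.

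\paragraph{Reversal of the arrow.}
We return to $n=1$. The definitions give the identity
\begin{equation}\label{id}
\psi-\Lambda=\frac{3\M}{(1+2\lambda)\,4\pi\mu R^3},\qquad
\Lambda\equiv\frac{2(1-\lambda)}{1+2\lambda},
\end{equation}
in which $\Lambda$ measures the shear relative to the contraction. Consider a shell with $\M\leq\varepsilon$, where $0<\varepsilon\leq m_*/2$. Since $4\pi\mu R^3=(1+2\lambda)m-\M$, either alternative in (H2) gives $4\pi\mu R^3\geq m_*/2$. Hence $\psi-\Lambda\leq6\varepsilon/m_*$ there, and $|\psi-\Lambda|\leq6\varepsilon/m_*$ if $|\M|\leq\varepsilon$. Together with \eqref{key}, this proves the following.

\begin{result}
Assume {\rm(H1)--(H3)}. There is a constant $C$ such that, for all $t$ near $t_s$,
\begin{equation}\label{r1a}
\min_J(\psi-\Lambda)\leq C\,R_{\min}(t)^{1-2\delta}.
\end{equation}
If $R(t,r_c)\to0$ for a shell $r_c$ in the interior of $J$, then, with $C$ depending also on $r_c$,
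\begin{equation}\label{r1b}
\min_J|\psi-\Lambda|\leq C\,R(t,r_c)^{1-2\delta}.
\end{equation}
\end{result}

Now let $\E>0$ on $J$ at $t_0$, and suppose that the arrow of $P$ is aligned on $J$. By \eqref{Pbound}, at all later times $|\psi|\geq\psi_*$, where $\psi_*^2=\frac3{10}\min_JP(t_0,\cdot)>0$. For $P_1$ the same holds with $\psi_*^2=\frac12\min_JP_1(t_0,\cdot)$. By continuity $\psi$ cannot change sign, so $\psi\geq\psi_*$. Then \eqref{r1a} gives $\max_J\Lambda\geq\psi_*-o(1)$. Solving for $\lambda$, we reach our main conclusion.

\begin{result}
Assume {\rm(H1)--(H3)}, and let $\E>0$ on $J$ at $t_0$. If the arrow of $P$ or of $P_1$ is aligned on $J$, then
\begin{equation}
\limsup_{t\to t_s}\ \min_J\lambda\ \leq\ 1-\frac{3\psi_*}{2(1+\psi_*)}\ <\ 1 .
\end{equation}
In particular, neither arrow can be aligned on $J$ if the motion is shear-free, if $\lambda\to1$ uniformly on $J$, or if $\lambda\geq1$.
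\end{result}

\paragraph{Shear-free collapse.}
For $\lambda=1$ we have $\Lambda=0$ and $\M=3\E R^3$, and more can be said. By \eqref{Pbound} and \eqref{r1b}, the minima of $P$ and $P_1$ over $J$ are $O(R(t,r_c)^2)$. This rate is optimal, since $P$ and $P_1$ are of order $f^2$ in the separable star wherever $\E\neq0$.

Suppose that every shell of $J$ has $R\to0$ as $t\to t_s$, and choose times $t_i\uparrow t_s$. The shells on which $|\psi|<1/i$ at some time after $t_i$ form an open set. This set is dense, because \eqref{r1b} applies to every sublayer. By Baire's theorem the intersection over $i$ is a dense $G_\delta$ set, and $\liminf|\psi|=0$ on it.

Suppose instead that $\E\geq0$ on $[t_0,t_s)\times J$. Choose the radial coordinate so that $R=rB$, and put $y=\ln r$ and $L=\ln(r_2/r_1)$. Equation \eqref{ricc} gives $d\Gamma/dy\geq\Gamma^2-1$. The corresponding equality has the solutions $\coth(y_*-y)$, which blow up at $y_*$. As $\Gamma$ is finite on $J$, comparison with them gives
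\[
-\coth\ln(r/r_1)\leq\Gamma\leq\coth\ln(r_2/r).
\]
Let $J_\ell=[r_1e^\ell,r_2e^{-\ell}]$ with $0<\ell<L/2$. Integrating $d\ln R/dy=\Gamma$ from the minimum of $R$ shows that $R\leq e^{L\coth\ell}R_{\min}$ on $J_\ell$. Integrating \eqref{ricc} gives $\int_{J_\ell}(\M/R)\,dy\leq L+2\coth\ell$. Moreover $3m\geq4\pi\mu R^3$, so (H2) implies $\psi/(1+\psi)=\M/(3m)\leq\M/m_*$. Therefore
\begin{equation}\label{L1}
\int_{J_\ell}\frac{\psi}{1+\psi}\,\frac{dr}{r}\leq
(L+2\coth\ell)\,e^{L\coth\ell}\,\frac{R_{\min}(t)}{m_*}.
\end{equation}
As $\ell$ is arbitrary, $\psi\to0$ in measure on $J$, and hence almost everywhere along some sequence of times.

Finally, $B/R$ does not depend on time, so on each shell $|\E|V$ is a constant multiple of $|\M|$. If it were non-decreasing, with $\E>0$ at $t_0$, then $\M$ would have a positive lower bound, contradicting \eqref{key}. With \eqref{Pbound}, these arguments give the following.

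\begin{result}
Let the motion be shear-free, and assume {\rm(H1)}.
\begin{enumerate}
\item[(a)] If {\rm(H2)} holds and all shells of $J$ reach $R=0$ at $t_s$, then $\liminf P=\liminf P_1=0$ as $t\to t_s$ on a dense $G_\delta$ set of shells, whatever the sign of $\E$.
\item[(b)] If {\rm(H2)} holds and $\E\geq0$, then $P$ and $P_1$ tend to zero in measure on $J$, and their lower limits vanish on almost every shell.
\item[(c)] If $\E>0$ on $J$ at $t_0$, the CET arrow is not aligned on $J$, even if {\rm(H2)} fails.
\end{enumerate}
\end{result}

\paragraph{Higher dimensions.}
In $N=n+3$ dimensions put $m=\frac12R^n(1+U^2-\Gamma^2)$ and $D=8\pi\mu R^{n+2}/(n+1)$. Let $K_{ij}$ be the sectional curvatures in the comoving frame, with $2,3$ denoting angular directions. Then
\[
K_{23}=\frac{2m}{R^{n+2}},\qquad K_{12}=\frac{\lambda U^2}{R^2}-\frac{\Gamma'}{BR},\qquad
8\pi\mu=(n+1)\left(K_{12}+\frac n2K_{23}\right).
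\]
These give \eqref{ricc} with $\M=(n+2\lambda)m-D$. The single independent Weyl component is proportional to $K_{01}-K_{02}-K_{12}+K_{23}$, and isotropy of the pressure reads $K_{01}-K_{02}=n(K_{23}-K_{12})$. So $W$ is a constant times $(K_{23}-K_{12})^2$, that is, a constant times $\mu^2\psi^2$ with $\psi=(n+2)m/D-1$.

To recover \eqref{Pbound}, split $T_{ab}$ into two orthogonal parts. One is the trace-free part of its $(t,r)$ block, whose square is $\frac12(\mu+p)^2-2q^2\geq0$. The other is diagonal, with eigenvalues $\frac12(p-\mu)$ and $p$. Both $R_{ab}R^{ab}$ and $R_{abcd}R^{abcd}-W$ are positive combinations of the squares of the trace and of the trace-free part of $T_{ab}$. They are therefore bounded below by positive definite quadratic forms in $\mu$ and $p$, and \eqref{Pbound} holds with constants depending on $N$. The identity \eqref{id} becomes
\[
\psi-\Lambda=\frac{(n+2)\M}{(n+2\lambda)D},\qquad \Lambda=\frac{2(1-\lambda)}{n+2\lambda}.
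\]
With $D$ in place of $4\pi\mu R^3$ in (H2), Result 1 follows from \eqref{key} as before, now with exponent $n-2\delta$. If $\psi>0$ on $J$ at $t_0$, so does the last sentence of Result 2.

\paragraph{A shear-free star with aligned arrows.}
We return to four dimensions and show that (H2) is needed. Take any static perfect fluid sphere in isotropic coordinates, with $A_0$ and $B_0$ smooth positive functions of $r^2$ on $0\leq r\leq r_\Sigma$ and $A_0(r_\Sigma)=1$. Write $R_0=rB_0$ and $\Gamma_0=R_0'/B_0$. We require $\Gamma_0>0$, $0\leq p_0<\mu_0$, and $\mu_0'<0$ for $r>0$, with $p_0$ vanishing exactly at $r_\Sigma$. The Tolman IV spheres \cite{Tolman} are examples. For $r>0$ we then have $\E_0>0$, and also $A_0'>0$, since $A_0'/(A_0B_0)=(m_0+4\pi p_0R_0^3)/(R_0^2\Gamma_0)$. Put $a=(A_0'/B_0)_\Sigma$.

We keep $B=B_0f$ and $R=R_0f$, but let the lapse depend on time. The isotropy condition
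\[
\frac{A''}{A}+\frac{B_0''}{B_0}=\left(\frac{A'}{A}+\frac{B_0'}{B_0}\right)\left(\frac1r+2\frac{B_0'}{B_0}\right)
\]
is linear in $A$ and has no time derivatives, a fact often used to generate solutions \cite{Ivanov}. By reduction of order it is solved, for any $\zeta(t)$, by
\begin{equation}\label{lapse}
A=A_0\left(1-\zeta\int_r^{r_\Sigma}\frac{rB_0^2}{A_0^2}\,dr\right).
\end{equation}
Choose
\begin{equation}\label{f}
f=(t/t_*)^2,\qquad -t_*\leq t<0,\qquad s\equiv-\dot f\in(0,2/t_*],
\end{equation}
and regard $\zeta$ as a function of $s$. Note that $2f\ddot f=s^2$ and that $s$ decreases to zero. For $(\hat\mu,\hat p,\hat q)=8\pi f^2(\mu,p,q)$ the field equations give
\begin{equation}\label{hat}
\begin{gathered}
\hat\mu=8\pi\mu_0+\frac{3s^2}{A^2},\qquad \hat q=\frac{2sA'}{A^2B_0},\\
\hat p=8\pi p_0+\frac{2\Gamma_0\zeta}{A_0A}-\frac{2s^2}{A^2}+\frac{s^3\partial_sA}{A^3}.
\end{gathered}
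\end{equation}
On $\Sigma$ we have $A=1$ and $A'/B_0=a+\zeta R_0$. The junction condition \eqref{jn} is thus the algebraic equation $2\Gamma_0\zeta-2s^2=2s(a+\zeta R_0)$, with solution
\begin{equation}\label{zeta}
\zeta=\frac{s(a+s)}{(\Gamma_0-sR_0)_\Sigma}.
\end{equation}
For large $t_*$ the lapse is positive, as is $(U+\Gamma)_\Sigma=(\Gamma_0-sR_0)_\Sigma$, and the functions \eqref{hat} are smooth in $(r,s)$ up to $s=0$. There $\hat q=\partial_s\hat\mu=0$, and
\begin{equation}\label{first}
\partial_s\hat p=\frac{2a\,\Gamma_0}{\Gamma_0(r_\Sigma)A_0^2}>0,\qquad
\partial_s\hat q=\frac{2A_0'}{A_0^2B_0}.
\end{equation}
So $p>0$ for small $s>0$, and $q>0$ off the centre because $A'>0$. The dominant and strong energy conditions hold strictly at $s=0$, and hence also for small $s$.

The mass is $m=f\,[m_0+R_0^3s^2/(2A^2)]$, which gives $\E=\E_0/f^2$. By \eqref{ric} and \eqref{kre},
\[
P=\frac{48\E_0^2}{Q},\qquad P_1=\frac{48\E_0^2}{48\E_0^2+Q_1},
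\]
where $Q=\hat\mu^2+3\hat p^2-2\hat q^2$ and $Q_1=\frac53\hat\mu^2+2\hat\mu\hat p+3\hat p^2-4\hat q^2$. As $s$ decreases with time, we must show that $\partial_sQ$ and $\partial_sQ_1$ are positive for small $s>0$, uniformly in $r$. At $s=0$ we have $\partial_sQ_1=16\pi(\mu_0+3p_0)\partial_s\hat p>0$ on all of $[0,r_\Sigma]$, which settles $Q_1$. For $Q$ we write
\begin{gather*}
\tfrac12\partial_sQ=24\pi p_0\,\partial_s\hat p+s\Phi,\\
\Phi=\hat\mu\,\frac{\partial_s\hat\mu}{s}+3\,\frac{\hat p-8\pi p_0}{s}\,\partial_s\hat p-2\,\frac{\hat q}{s}\,\partial_s\hat q .
\end{gather*}
The function $\Phi$ is continuous up to $s=0$. Both derivatives in \eqref{first} equal $2a$ on $\Sigma$, so $\Phi(r_\Sigma,0)=48\pi\mu_0(r_\Sigma)+4a^2>0$. Hence $\partial_sQ>0$ in a fixed neighbourhood of the surface for small $s>0$. On the remaining compact interval $p_0$ has a positive minimum, and the first term dominates for small $s$. We have obtained the following.

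\begin{result}
For every static sphere as above and all sufficiently large $t_*$, equations \eqref{lapse}, \eqref{f} and \eqref{zeta} define an exact shear-free star with a regular centre and a Vaidya exterior. It has positive isotropic pressure and outward heat flow, and obeys the dominant and strong energy conditions. It collapses in finite proper time to a singularity at which $R\to0$, $\mu\to\infty$ and $m\to0$. Both $P$ and $P_1$ increase strictly on every shell $r>0$ during the whole collapse.
\end{result}

The end state resembles the horizon-free collapse of Banerjee et al.\ \cite{BCD}. The CET entropy decreases here, since $|\E|V\propto f$, in agreement with Result 3(c).

\paragraph{A shearing star with aligned arrows.}
It remains to show that (H3) is needed. We deform a Lema\^itre--Tolman dust ball into a radiating star with exactly isotropic pressure. We use the variable $R^{3/2}$, as in Szafron's solutions \cite{Szafron}, and the freedom to describe a given stress tensor in a boosted frame \cite{CT}. In coordinates $(t,x)$, which are not comoving, take
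\begin{equation}\label{sh}
\begin{gathered}
ds^2=-dt^2+Y^2Z^{-2/3}dx^2+R^2d\Omega^2,\qquad R=xZ^{2/3},\\
Z=\alpha(t)+x^2\gamma(t),\qquad Y=\alpha(t)+\tfrac73x^2\gamma(t).
\end{gathered}
\end{equation}
Since $\partial_xR=YZ^{-1/3}$, the centre is regular, $m=\frac29x^3\dot Z^2$, and the stress tensor is diagonal. Call its density $\rho$, its radial pressure $p_\parallel$ and its tangential pressure $p_\parallel+\Delta$. They follow from
\[
\partial_xm=4\pi\rho R^2\partial_xR,\qquad \dot m=-4\pi p_\parallel R^2\dot R,\qquad
\Delta=\frac{R\,\partial_xp_\parallel}{2\,\partial_xR}.
\]
For functions $\Pi(t)$ and $j(t)\geq0$ we impose
\begin{equation}\label{ode1}
\ddot\alpha=-\Pi\alpha,\qquad \ddot\gamma=-\Pi\gamma-j^2/\alpha ,
\end{equation}
and find
\[
6\pi\rho=\frac{\dot Y\dot Z}{YZ},\qquad
6\pi p_\parallel=\Pi+\frac{x^2j^2}{\alpha Z},\qquad
6\pi\Delta=\frac{x^2j^2}{YZ}.
\]
Let the fluid move with four velocity
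\[
v=\cosh\chi\,\partial_t-\frac{Z^{1/3}}{Y}\sinh\chi\,\partial_x,\qquad
\sinh\chi=\frac{xj}{\sqrt{6\pi YZ(\rho+p_\parallel)}} .
\]
The boost raises the density and the radial pressure by $(\rho+p_\parallel)\sinh^2\chi=\Delta$. In the fluid frame the stress tensor therefore has exactly the form \eqref{T}, with
\[
\mu=\rho+\Delta,\qquad p=p_\parallel+\Delta,\qquad q=\sqrt{\Delta(\rho+p_\parallel+\Delta)} .
\]
The surface $x=x_\Sigma(t)$ must follow the flow and satisfy \eqref{jn}. The latter holds if $p_\parallel$ is the non-negative root of $p_\parallel^2+\Delta p_\parallel=\Delta\rho$ there. The two conditions become
\begin{equation}\label{ode2}
\begin{gathered}
\dot x_\Sigma=-\left(\frac{Z^{1/3}}{Y}\tanh\chi\right)_\Sigma,\\
\Pi=j\left\{\frac{x}{2YZ}\left(\sqrt{4\dot Y\dot Z+x^2j^2}-xj\right)-\frac{x^2j}{\alpha Z}\right\}_\Sigma .
\end{gathered}
\end{equation}
For given $j$, equations \eqref{ode1} and \eqref{ode2} form a closed system of ordinary differential equations for $\alpha$, $\gamma$ and $x_\Sigma$.

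For $j=0$ we take the dust solution $\alpha=-t$, $\gamma=\kappa$, $x_\Sigma=x_1$, with constants $0<\kappa<8x_1/27$. Its surface crosses $R=2m$ at $t_h=\kappa x_1^2-(2x_1/3)^3<0$, before any singularity appears. The shell $x$ reaches $R=0$ at $t=\kappa x^2$ with mass $2x^3/9$, and there is no shell crossing since $Y\geq Z$. For this solution
\begin{equation}\label{dust}
\psi=\frac{4\kappa x^2}{3Z},\quad P=\frac43\psi^2,\quad P_1=\frac{4\psi^2}{4\psi^2+5},\quad
\E V\propto\frac1Z,\quad \lambda=\frac{3Z}{2Y}-\frac12 .
\end{equation}

Now fix any $t_0<t_1<t_h$, and a smooth function $j_1$ that is positive for $t<t_1$ and zero for $t\geq t_1$. Put $j=\epsilon j_1$, and let the solution equal the dust solution for $t\geq t_1$. On $[t_0,t_1]$ the system is smooth near the dust solution, so for small $\epsilon$ its solution exists on that interval and depends smoothly on $(t,\epsilon)$. At $\epsilon=0$ the brace in \eqref{ode2} is positive, as is $(U+\Gamma)_\Sigma=[e^{-\chi}(1+\partial_tR)]_\Sigma$, and the energy conditions hold strictly. These properties persist for small $\epsilon>0$. Hence $p>0$ for $t<t_1$, with $q>0$ off the centre, and the star matches a Vaidya exterior which becomes Schwarzschild after $t_1$.

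To check monotonicity uniformly down to the centre, we compute from \eqref{weyl}
\[
\E=\frac{2x^2}{9YZ}\left[\frac{4\dot Z}{3Z}(\dot\alpha\gamma-\alpha\dot\gamma)-j^2\right].
\]
For small $\epsilon$, the function $\E/x^2$ is smooth and positive on $[t_0,t_1]\times[0,2x_1]$, and $v^x/x$ is smooth there too. Consequently, with $\Theta=\nabla_av^a$, the four quantities
\[
v(\ln P),\qquad v(\ln P_1),\qquad v(\ln\E)+\Theta,\qquad -\Theta
\]
extend continuously in $(t,x,\epsilon)$ to $x=0$. At $\epsilon=0$ they equal $2/Z$, $2(1-P_1)/Z$, $1/Z$ and $1/Y+1/Z$. These are positive on a compact set, so all four remain positive for small $\epsilon$. For $t\geq t_1$ the formulae \eqref{dust} apply exactly, up to the singularity. This gives our last result.

\begin{result}
For any $t_0<t_1<t_h$ and all sufficiently small $\epsilon>0$, equations \eqref{sh}--\eqref{ode2} define an exact contracting star with shear, a regular centre and isotropic pressure, obeying the dominant and strong energy conditions. For $t_0\leq t<t_1$ it conducts heat outwards and radiates into a Vaidya exterior. It then forms a black hole, and each non-central shell is crushed with positive mass. On every such shell $P$, $P_1$ and $|\E|V$ increase strictly from $t_0$ to the singularity, where $P\to\infty$, $P_1\to1$ and $\lambda\to-\frac12$.
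\end{result}

The radial shear in the dust phase is positive. This does not conflict with the sign rule of \cite{CGM}, which identifies the gravitational energy density with $E_{ab}e^ae^b=-2\E$ and so describes the case $\E<0$.

\section{Conclusions}
The reversal found in \cite{Bonnor3,CMGG} does not depend on the separable metric. Whenever a layer with $\E>0$ is crushed while retaining mass, and its shear is zero or becomes negligible, neither $P$ nor $P_1$ can follow the thermodynamic arrow throughout the layer. Without shear the same is true of the CET entropy, whether or not mass is retained.

This answers the question raised in \cite{CMGG}. When mass is retained, the absence of shear is enough to force the reversal, and Result 5 shows that shear can restore all three arrows for the same form of stress tensor and the same exterior. When all the mass is radiated away, Result 4 shows that $P$ and $P_1$ can grow without any shear. The Vaidya matching is neither necessary for the reversal, since Results 1--3 do not use it, nor sufficient.

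These results have limits. The general estimates concern the approach to zero radius. They do not say that the epoch functions decrease monotonically, or that the decrease begins outside the horizon. Like the earlier models, our two examples obey the energy conditions but no prescribed equation of state or heat transport law. Finally, charge and anisotropic pressure add a term to \eqref{weyl}, and are not covered here.

\section*{Data availability statement}
This work is analytical and uses no data.

\end{document}
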